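\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\PRM}{\mathrm{PRM}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Higher Weight Spectra of $\RM_q(2,2)$ by Counting Arcs]
{Higher Weight Spectra and Betti Numbers of Reed-Muller Codes $\RM_q(2,2)$ by Counting Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghorpade, Johnsen, Ludhani and Pratihar on the higher weight spectra of the Reed-Muller code $\RM_q(2,2)$. The first spectrum is found by completing the square. All the others come from one closed formula, which is obtained by counting in two ways the arcs on which a subcode vanishes. The argument is the same for every $q\ge 3$ and needs only linear algebra. We then deduce from the same count all the Betti numbers of the code and of the elongations of its matroid.
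\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a linear code of length $n$ over the field $\Fq$ with $q$ elements. The support of a subcode is the set of coordinates at which some word of the subcode is nonzero. Write $A_w^{(r)}$ for the number of subcodes of dimension $r$ whose support has $w$ elements. These numbers form the \emph{higher weight spectra} of $C$, and their study goes back to Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM}. Johnsen and Verdure \cite{JV} attached \emph{Betti numbers} to $C$ by way of its parity check matroid, and Johnsen, Roksvold and Verdure \cite{JRV} showed that the Betti numbers of this matroid and its elongations determine the generalized weight polynomials, and hence the spectra.

For the Reed-Muller codes $\RM_q(d,m)$, the generalized Hamming weights are due to Heijnen and Pellikaan \cite{HP}, and the higher weight spectra for $d=1$ to Jurrius \cite{J}. Johnsen and Verdure \cite{JV20} treated the projective code $\PRM_q(2,2)$. For $C_q=\RM_q(2,2)$, the spectra with $r\le 2$ are contained in the work of Kaplan and Matei \cite{KM}. The complete answer for $C_q$, together with all the Betti numbers, was given by Ghorpade, Johnsen, Ludhani and Pratihar \cite{GJLP}. Their proof lists the minimal sets of each nullity in the matroid, solves the Boij-S\"oderberg equations of several free resolutions by computer algebra, and converts the result twice to reach the spectra. The shape of the resolutions differs for $q\ge7$, $q=5$, $q=4$ and $q=3$, and so these cases are handled one by one.

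Our purpose is to prove these results more simply. A subcode of $C_q$ is a linear system of affine conics. Call a set of points an \emph{arc} if no three of them are collinear. An arc with $j\le5$ points imposes $j$ independent conditions on conics, so we know how many subcodes vanish on it. On the other hand, the zero set of a subcode of dimension at least $2$ is an arc, a line, or a line and a point, so we know how many arcs it contains. Comparing the two counts gives a closed formula, namely \eqref{eq:closed}, for all $r\ge2$ and all $q\ge3$. There are no equations to solve, and no use is made of matroids, resolutions, extension codes, dual codes or B\'ezout's theorem. The Betti numbers come afterwards, as a consequence of the count. For them we quote two standard facts about simplicial complexes.

The closest earlier argument is that of Kaplan and Matei \cite{KM} for $r=2$. Following an idea which they credit to Elkies, they count the pairs of curves with a common component directly, and recover the rest from a MacWilliams identity and the low weight words of the dual code. We make the same division into two kinds of subcodes. Counting pairs formed by a subcode and a set on which it vanishes is a familiar device, used by Simonis \cite{Si} and by Jurrius and Pellikaan \cite{JP}, and applied to $\PRM_3(2,3)$ by Kaipa and Pradhan \cite{KP}. What we add is to let the set run over arcs only, and to pass from subcodes to Betti numbers rather than the other way. Remark~\ref{rem:compare} compares the methods further.

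The spectra are stated in Section~\ref{sec:statement} and proved for $q\ge3$ in Sections~\ref{sec:first} and~\ref{sec:arcs}. The Betti numbers are the subject of Sections~\ref{sec:subcodes} and~\ref{sec:betti}. Section~\ref{sec:small} records some numerical values and settles the trivial case $q=2$.

\section{The Code $C_q$ and its Higher Weight Polynomials}\label{sec:statement}

Let $q$ be a prime power, let $E=\Fq^2$ be the affine plane, and let $V$ be the $6$-dimensional space of polynomials in $\Fq[x,y]$ of degree at most $2$. We denote by $\gb{k}{r}$ the number of $r$-dimensional subspaces of $\Fq^k$; it is zero if $r>k$.

\begin{definition}
The code $C_q=\RM_q(2,2)$ is the image of the evaluation map $V\to\Fq^E$. For a subcode $D$, let $Z(D)=E\setminus\Supp(D)$ be its set of common zeros. The $r$-th \emph{higher weight polynomial} of $C_q$ is
$$
W_r(X)=\sum_{\dim D=r}X^{|Z(D)|}=\sum_{w}A_w^{(r)}X^{q^2-w}.
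$$
\end{definition}

Clearly $W_0=X^{q^2}$. If $q\ge3$, then the elements of $V$ have degree less than $q$, so the evaluation map is injective and we identify $C_q$ with $V$. The following is Theorem~4 of \cite{GJLP}, in the uniform form of Corollary~5 of that paper.

\begin{theorem}\label{thm:main}
$(a)$ For every $q\ge3$, the higher weight polynomials of $C_q$ are
\begin{align*}
W_1={}&\frac{q^3-q}{2}X^{2q}+\frac{q^4+q^3}{2}X^{2q-1}+\frac{q^5-2q^4+q^3}{2}X^{q+1}+(q^4+q^2+2q)X^q\\*
&+\frac{q^5-q^3}{2}X^{q-1}+\frac{q^4-q^3}{2}X+\frac{q^3-q+2}{2},\\[.6em]
W_2={}&(q^4-q^2)X^{q+1}+(2q^3+3q^2+q)X^q\\*
&+\frac{q^8-4q^7+5q^6+q^5-6q^4+3q^3}{24}X^4+\frac{4q^7-9q^6+q^5+9q^4-5q^3}{6}X^3\\*
&+\frac{q^8-2q^7+13q^6-9q^5-14q^4+11q^3}{4}X^2\\*
&+\frac{2q^8+4q^7-5q^6+29q^5+15q^4-27q^3+6q^2}{6}X\\*
&+\frac{9q^8+8q^7+21q^6-19q^5+42q^4+59q^3-24q^2+24}{24},\\[.6em]
W_3={}&(q^2+q)X^q+\frac{q^6-q^5-q^4+q^3}{6}X^3+\frac{q^7+q^5-2q^3}{2}X^2\\*
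&+\frac{2q^8+3q^6+3q^5+5q^4+3q^3}{2}X\\*
&+\frac{6q^9+9q^7+8q^6+7q^5+4q^4+14q^3+6q^2+6}{6},\\[.6em]
W_4={}&\frac{q^4-q^2}{2}X^2+(q^6+q^5+q^3+2q^2)X\\*
&+\frac{2q^8+2q^7+2q^6+2q^5+5q^4+2q^3+q^2+2q+2}{2},\\[.6em]
W_5={}&q^2X+q^5+q^4+q^3+q+1,\qquad\qquad W_6=1.
\end{align*}
$(b)$ The code $C_2$ has dimension $4$, and for it
$$
W_1=4X^3+6X^2+4X+1,\quad W_2=6X^2+16X+13,\quad W_3=4X+11,\quad W_4=1.
$$
\end{theorem}

For $q=5,4,3$, some of the exponents in $(a)$ coincide, and like terms are to be collected. The resulting numbers are listed in Section~\ref{sec:small}.

\section{Affine Conics and the First Weight Spectrum}\label{sec:first}

We assume $q\ge 3$ in this section and the next. The proof of Theorem~\ref{thm:main}$(a)$ has two independent steps: here we treat $r=1$, and in Section~\ref{sec:arcs} we treat all $r\ge2$. The next result is known (see \cite[Section 2]{KM} and \cite[Section 3]{GJLP}), where it is derived from the classification of projective conics. It is quicker to stay in the affine plane.

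\begin{proposition}\label{prop:conics}
The one-dimensional subspaces of $V$ have the following zero sets.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcl}
\toprule
\text{zero set}&\text{points}&\text{number of subspaces}\\
\midrule
\text{two parallel lines}&2q&(q+1)\binom q2\\
\text{two intersecting lines}&2q-1&q^2\binom{q+1}2\\
\text{a line}&q&2(q^2+q)\\
\text{an ellipse}&q+1&q^2(q-1)\binom q2\\
\text{a parabola}&q&q^2(q-1)(q+1)\\
\text{a hyperbola}&q-1&q^2(q-1)\binom{q+1}2\\
\text{a point}&1&q^2\binom q2\\
\text{empty}&0&1+(q+1)\binom q2\\
\bottomrule
\end{array}
$$
Consequently, $W_1$ is as stated in Theorem~\ref{thm:main}$(a)$.
\end{proposition}

\begin{proof}
We count nonzero $f\in V$ up to scalars, according to the quadratic part $Q$ of $f$. If $Q=0$, we get the constant $1$ and the $q^2+q$ lines. Up to scalars there are $q^2+q+1$ nonzero forms $Q$. Of these, $q+1$ are squares, $\binom{q+1}2$ are products of two independent linear forms, and the other $\binom q2$ are irreducible. Fix a representative $Q$ of each, and consider the $q^3$ choices for the lower terms of $f$.

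If $Q$ is a square, we may choose coordinates so that $f=x^2+ax+by+c$. The $q^2(q-1)$ choices with $b\ne0$ give a parabola, with one point for each value of $x$. If $b=0$, then $x^2+ax+c$ has two, one or no roots in $\binom q2$, $q$ and $\binom q2$ cases respectively, and each root gives a line.

Otherwise $Q=\alpha x^2+\beta xy+\gamma y^2$ has two independent linear factors over $\F_{q^2}$, and so $\beta^2-4\alpha\gamma\ne0$, whatever the characteristic. The linear part of $Q(x+x_0,y+y_0)$ is $(2\alpha x_0+\beta y_0)x+(\beta x_0+2\gamma y_0)y$. Hence $f=Q(x+x_0,y+y_0)-c$ for a unique $(x_0,y_0,c)\in\Fq^3$. If $Q$ is reducible, then $Q=c$ defines two intersecting lines for $c=0$, and a hyperbola with $q-1$ points for $c\neq0$. If $Q$ is irreducible, then $Q(x,y)=\alpha(x-\theta y)^{q+1}$ on $E$, for some $\theta\in\F_{q^2}\setminus\Fq$. Since $z\mapsto z^{q+1}$ is a homomorphism of $\F_{q^2}^*$ onto $\Fq^*$, the equation $Q=c$ defines a point for $c=0$, and an ellipse with $q+1$ points for $c\ne0$.
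\end{proof}

\section{Arcs and the Remaining Weight Spectra}\label{sec:arcs}

An \emph{arc} is a subset of $E$, possibly empty, without three collinear points. Let $N_j$ be the number of arcs with $j$ points. A line has $q$ points and the three sides of a triangle cover $3q-3$ points. Therefore
$$
N_0=1,\quad N_1=q^2,\quad N_2=\frac{q^4-q^2}{2},\quad N_3=\frac{q^2-q}{3}N_2,\quad N_4=\frac{q^2-3q+3}{4}N_3.
$$
For $S\subseteq E$, let $V(S)$ be the space of all $f\in V$ that vanish on $S$. Let $U$ be the $3$-dimensional space of polynomials of degree at most $1$. We need two classical facts.

\begin{lemma}\label{lem:conditions}
$(a)$ If $S$ is an arc with $j\le5$ points, then $\dim V(S)=6-j$.

$(b)$ If $S$ consists of at least three points of the line $u=0$, then $V(S)=uU$.
\end{lemma}

\begin{proof}
$(a)$ Let $P\in S$. Split $S\setminus\{P\}$ into at most two sets of at most two points. As $S$ is an arc, each of these sets lies on a line that misses $P$. The product of the equations of these lines is an element of $V$ that vanishes on $S\setminus\{P\}$ and not at $P$. So the evaluation map $V\to\Fq^S$ is onto.

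$(b)$ We may take $u=y$. If $f\in V(S)$, then $f(x,0)$ has degree at most $2$ and three roots. So it is zero, and $y$ divides $f$.
\end{proof}

\begin{lemma}\label{lem:zerosets}
Let $r\ge2$. The zero set of an $r$-dimensional subspace $D$ of $V$ is an arc with at most $4$ points, a line, or a line together with a point outside it. The numbers of $D$ of the second and third kinds are, respectively,
$$
\lambda_r=(q^2+q)\gb3r-(q^4-q^2)\gb2r\quad\text{and}\quad\kappa_r=(q^4-q^2)\gb2r.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conditions}$(a)$, no arc in $Z(D)$ has $5$ or more points. Suppose that $Z(D)$ is not an arc, so that it contains three points of a line $L$, say $u=0$. By Lemma~\ref{lem:conditions}$(b)$, we have $D=uD'$ with $D'\subseteq U$, and so $Z(D)=L\cup Z(D')$. Two independent elements of $U$ have at most one common zero. Thus $Z(D)$ has at most one point outside $L$, and since $q\ge3$, it contains no other line. For each of the $q^2+q$ lines $L$ there are $\gb3r$ choices of $D'$, and for each of the $q^2-q$ points outside $L$, exactly $\gb2r$ of them vanish at that point.
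\end{proof}

We can now prove the formula on which everything else rests.

\begin{proposition}\label{prop:closed}
Put $t=X-1$ and $g=1+qt+\binom q2t^2$. Then for $r\ge2$,
\begin{equation}\label{eq:closed}
W_r(X)=\sum_{j=0}^4N_j\gb{6-j}{r}t^j+(\lambda_r+\kappa_rX)(X^q-g).
\end{equation}
\end{proposition}

\begin{proof}
Sum $t^{|S|}$ over all pairs $(S,D)$ in which $D$ is an $r$-dimensional subspace of $V$ and $S$ is an arc contained in $Z(D)$. If we fix $S$ first, then by Lemma~\ref{lem:conditions}$(a)$ the total is $\sum_{j=0}^4N_j\gb{6-j}{r}t^j$.

Now fix $D$ first. If $Z(D)$ is an arc, then so are all its subsets, and $D$ contributes $(1+t)^{|Z(D)|}=X^{|Z(D)|}$, just as it does to $W_r$. If $Z(D)$ is $L$ or $L\cup\{P\}$, with $L$ a line and $P\notin L$, then a subset is an arc exactly when it has at most two points on $L$. So $D$ contributes $g$ in place of $X^q$ in the first case, and $Xg$ in place of $X^{q+1}$ in the second. By Lemma~\ref{lem:zerosets}, the total is $W_r(X)-(\lambda_r+\kappa_rX)(X^q-g)$.
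\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
In view of Proposition~\ref{prop:conics}, it only remains to multiply out \eqref{eq:closed}. We have $\kappa_2=q^4-q^2$, $\lambda_2=(q^2+q)(2q+1)$ and $\lambda_3=q^2+q$, and the other $\kappa_r,\lambda_r$ are zero. This gives the terms in $X^{q+1}$ and $X^q$. The rest of \eqref{eq:closed} is $\sum_{j=0}^4c_jt^j$, where
\begin{gather*}
c_0=\gb6r-(q^2+q)\gb3r,\qquad c_1=q^2\left(\gb5r-(q+1)\gb3r-(q^2-1)\gb2r\right),\\
c_2=N_2\left(\gb4r-\gb3r-2q\gb2r\right),\quad c_3=N_3\left(\gb3r-3\gb2r\right),\quad c_4=N_4\gb2r.
\end{gather*}
It equals $\sum_{m=0}^4a_m^{(r)}X^m$ with $a_m^{(r)}=\sum_j(-1)^{j-m}\binom jmc_j$. For $r=2$,
\begin{gather*}
c_0=q^8+q^7+2q^6+2q^5+2q^4+1,\qquad c_1=q^8+q^7+2q^6+q^5-q^4-q^3+q^2,\\
c_2=N_2(q^4+q^3+q^2-2q),\qquad c_3=N_3(q^2+q-2),\qquad c_4=N_4,
\end{gather*}
and hence
\begin{gather*}
a_4^{(2)}=N_4,\qquad a_3^{(2)}=N_3(4q-5),\qquad a_2^{(2)}=\tfrac12N_2(q^4-2q^3+14q^2-11q),\\
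a_1^{(2)}=c_1-\tfrac13N_2(4q^4+2q^3+21q^2-21q),\\
a_0^{(2)}=c_0-c_1+\tfrac1{12}N_2(9q^4+8q^3+30q^2-35q).
\end{gather*}
For $r=3$,
\begin{gather*}
c_0=q^9+q^8+2q^7+3q^6+3q^5+3q^4+3q^3+q^2+1,\\
c_1=q^8+q^7+2q^6+2q^5+2q^4,\qquad c_2=N_2(q^3+q^2+q),\qquad c_3=N_3,\qquad c_4=0,
\end{gather*}
and hence
\begin{gather*}
a_3^{(3)}=N_3,\qquad a_2^{(3)}=N_2(q^3+2q),\qquad a_1^{(3)}=c_1-N_2(2q^3+q^2+3q),\\
a_0^{(3)}=c_0-c_1+\tfrac13N_2(3q^3+2q^2+4q).
\end{gather*}
For $r=4,5,6$, formula \eqref{eq:closed} reads $W_4=\gb64+q^2\gb54t+N_2t^2$, $W_5=\gb65+q^2t$ and $W_6=1$. Inserting the values of the $N_j$ gives the stated polynomials.
\end{proof}

\section{Subcodes and Betti Numbers}\label{sec:subcodes}

In this section $C\subseteq\Fq^E$ is any linear code. For $\sigma\subseteq E$, let $C(\sigma)$ be the space of codewords supported in $\sigma$, and put $n(\sigma)=\dim C(\sigma)$. This is the nullity function of the matroid $M$ formed by the columns of a parity check matrix of $C$. For $\ell\ge0$, the \emph{$\ell$-th elongation} of $M$ is the matroid with nullity function $\max(n(\sigma)-\ell,0)$. Its independent sets form the simplicial complex $\Delta_\ell=\{\tau\subseteq E:n(\tau)\le\ell\}$. We write $\beta^{(\ell)}_{i,\sigma}$ for the multigraded Betti numbers of the Stanley-Reisner ring of $\Delta_\ell$ over a field $\Bbbk$, and $\beta^{(\ell)}_{i,j}=\sum_{|\sigma|=j}\beta^{(\ell)}_{i,\sigma}$ for the graded ones. The Betti numbers of $C$ itself are those with $\ell=0$.

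We quote two results. The first is Hochster's formula \cite[Corollary 5.12]{MS}: the Betti numbers occur in squarefree degrees only, and
$$
\beta^{(\ell)}_{i,\sigma}=\dim_\Bbbk\widetilde H_{|\sigma|-i-1}(\Delta_\ell|_\sigma;\Bbbk).
$$
The second is that the complex of independent sets of a matroid of rank $\rho$ has no reduced homology outside degree $\rho-1$; see \cite{Bj}.

The empty set contributes only $\beta^{(\ell)}_{0,0}=1$. Let $\sigma\ne\emptyset$ and $d=n(\sigma)$. If $\ell\ge d$, then $\Delta_\ell|_\sigma$ is a simplex and every $\beta^{(\ell)}_{i,\sigma}$ is zero. If $\ell<d$, then $\Delta_\ell|_\sigma$ comes from a matroid of rank $|\sigma|-d+\ell$, and so $\beta^{(\ell)}_{i,\sigma}=0$ unless $i=d-\ell$. Thus all the Betti numbers in degree $\sigma$ are recorded by the polynomial
$$
b_\sigma(T)=\sum_{\ell=0}^{d-1}\beta^{(\ell)}_{d-\ell,\sigma}T^\ell .
$$
The next lemma combines \cite[Theorem 5.1]{JRV} with the conversion formula of \cite{HKM}, taken one support at a time; compare also \cite[Section 3]{AJ}. We include its proof.

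\begin{lemma}\label{lem:betti}
Put $\pi_r(T)=\prod_{i=1}^{r-1}(T+q^i)$. If $\sigma\ne\emptyset$ and $d=n(\sigma)$, then
$$
b_\sigma(T)=\sum_{\Supp(D)=\sigma}(-1)^{d-\dim D}\,\pi_{\dim D}(T),
$$
where $D$ runs over subcodes of $C$.
\end{lemma}

\begin{proof}
Let $e_\ell$ be the sum of $(-1)^{|\sigma\setminus\tau|}$ over the faces $\tau$ of $\Delta_\ell|_\sigma$. Taking Euler characteristics, we get $e_\ell=(-1)^{d-\ell}\beta^{(\ell)}_{d-\ell,\sigma}$ for $\ell<d$, and $e_\ell=0$ for $\ell\ge d$. Hence
\begin{equation}\label{eq:euler}
(-1)^d(1-Y)\,b_\sigma(-Y)=(1-Y)\sum_{\ell\ge0}e_\ell Y^\ell=\sum_{\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}Y^{n(\tau)}.
\end{equation}
Next, we have the polynomial identity
$$
Y^{n(\tau)}=\sum_{D\subseteq C(\tau)}\ \prod_{i=0}^{\dim D-1}(Y-q^i),
$$
because for $Y=q^s$ both sides count the $s$-tuples of words of $C(\tau)$, sorted on the right by their span $D$. Insert this in \eqref{eq:euler}. A subcode $D$ receives the coefficient $\sum_{\Supp(D)\subseteq\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}$, which is $1$ if $\Supp(D)=\sigma$ and $0$ otherwise. Now divide by $1-Y$ and put $Y=-T$.
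\end{proof}

\section{Betti Numbers of $C_q$ and of the Elongations of its Matroid}\label{sec:betti}

Let $q\ge3$, and let $h_m$ be the number of subspaces in Proposition~\ref{prop:conics} that give a hyperbola, a parabola or an ellipse with $m$ points. Thus
$$
h_{q-1}=\frac{q^5-q^3}{2},\qquad h_q=q^4-q^2,\qquad h_{q+1}=\frac{q^3(q-1)^2}{2},
$$
and $h_m=0$ for other $m$. The following statement covers the formulas of \cite[Sections 6 and 7]{GJLP} for $q\ge7$ as well as the tables of \cite[Appendix A]{GJLP} for $q=5,4,3$.

\begin{theorem}\label{thm:betti}
Let $q\ge3$, $\ell\ge0$ and $i\ge1$. The Betti number $\beta^{(\ell)}_{i,\,q^2-m}$ of $C_q$ is the coefficient of $T^\ell$ in the sum of the polynomials in those rows of the table below that have the given $m$ and $d=i+\ell$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{lccl}
\toprule
\text{zero set}&m&d&\text{polynomial}\\
\midrule
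\text{two parallel lines}&2q&1&(q^3-q)/2\\
\text{two intersecting lines}&2q-1&1&(q^4+q^3)/2\\
\text{a line and a point}&q+1&2&(q^4-q^2)(T+q)\\
\text{a line}&q&3&(q^2+q)\big((T+q)(T+q^2-2q-1)+2\big)\\
\text{an arc}&m\ge5&1&h_m\\
\text{an arc}&m\le4&6-m&B_m\\
\bottomrule
\end{array}
$$
Here
\begin{align*}
B_4={}&N_4(T+q)-h_4,\\
B_3={}&N_3(T+q)(T+q^2-4q+5)+h_3,\\
B_2={}&N_2(T+q)\Big(T^2+(q^2-2q)T+\frac{q^4-6q^3+14q^2-11q}{2}\Big)-h_2,\\
B_1={}&q^2(T+q)\Big(T^3+(q^2-q-2)T^2+\frac{q^4-3q^3+q^2+3q}{2}T\\*
&\qquad+\frac{q^6-7q^5+20q^4-20q^3-15q^2+27q-6}{6}\Big)+\frac{q^4-q^3}{2},\\
B_0={}&(T+q)\Big(T^4+(q^2-q-1)T^3+\frac{q^4-2q^3-q^2+2q+2}{2}T^2\\*
&\qquad+\frac{q^6-4q^5+5q^4-2q^3-6}{6}T\\*
&\qquad+\frac{q^8-8q^7+29q^6-51q^5+18q^4+59q^3-48q^2+24}{24}\Big)-\frac{q^3-q+2}{2}.
\end{align*}
\end{theorem}

\begin{proof}
We first note that parabolas, hyperbolas and ellipses are arcs. By Lemma~\ref{lem:conditions}$(b)$, it is enough that their equations do not factor. A factorization of $x^2+ax+by+c$ can be scaled to $(x+a')(x+a'')$, which forces $b=0$. If $Q$ has nonzero discriminant and $Q-c=(u+a')(v+a'')$ with linear forms $u,v$, then $u,v$ are independent and $a''u+a'v=0$, which forces $c=0$.

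So by Proposition~\ref{prop:conics} and Lemma~\ref{lem:zerosets}, the zero set $Z$ of a nonzero subcode belongs to exactly one row of the table. The value of $d=n(E\setminus Z)=\dim V(Z)$ follows from Lemma~\ref{lem:conditions}. For two lines, we use here that the second line has at least two points outside the first. By Lemma~\ref{lem:betti}, it remains to add up $(-1)^{d-\dim D}\pi_{\dim D}$ over the subcodes $D$ belonging to each row.

If $d=1$, the sum is the number of subcodes, given by Proposition~\ref{prop:conics}. For a line and a point it is $\kappa_2\pi_2$, and for a line it is $\lambda_3\pi_3-\lambda_2\pi_2+2(q^2+q)$. These are the entries shown. For arcs with $m\le4$ points it is
$$
\sum_{r=1}^{6-m}(-1)^{m+r}a_m^{(r)}\pi_r(T),
$$
where $a_m^{(r)}$ counts the $r$-dimensional subcodes whose zero set is such an arc. For $r\ge2$ this is the coefficient of $X^m$ in $W_r-\lambda_rX^q-\kappa_rX^{q+1}$, computed under the same name in Section~\ref{sec:arcs}. For $r=1$, Proposition~\ref{prop:conics} gives $a_0^{(1)}=(q^3-q+2)/2$, $a_1^{(1)}=(q^4-q^3)/2$, and $a_m^{(1)}=h_m$ for $m\ge2$. By Horner's rule the sum is $G_1$, where $G_{6-m}=a_m^{(6-m)}=N_m$ and $G_r=(T+q^r)G_{r+1}+(-1)^{m+r}a_m^{(r)}$. For $m=2,1,0$ one finds that $G_3$ is, respectively,
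\begin{gather*}
N_2(T-2q),\qquad q^2\Big(T^2-(q+2)T+\frac{q^4-q^3+5q^2+3q}{2}\Big),\\
T^3-(q+1)T^2+\frac{q^4+q^2+2q+2}{2}T-\frac{q^6+2q^5-q^4+4q^3+3q^2+3}{3}.
\end{gather*}
The formulas for $B_m$ in the statement are $(T+q)G_2-(-1)^ma_m^{(1)}$ written out.
\end{proof}

\section{The Values for $q=5,4,3,2$}\label{sec:small}

\subsection{The values for $q=5,4,3$}
No further proof is needed for these fields. The exponents $0,1,2,3,4,q-1,q,q+1,2q-1,2q$ in Theorem~\ref{thm:main}$(a)$ are distinct if $q\ge7$. At the weights where two of them coincide, the theorem gives the following values, and $A_w^{(5)}=A_w^{(6)}=0$.
$$
\begin{array}{cccccc}
\toprule
q&w&A_w^{(1)}&A_w^{(2)}&A_w^{(3)}&A_w^{(4)}\\
\midrule
5&21&1500&6500&0&0\\
4&12&280&180+840=1020&20&0\\
4&13&480&5280&480&0\\
3&5&54&72+54=126&0&0\\
3&6&96&84+504=588&12+72=84&0\\
3&7&108&2160&1188&36\\
\bottomrule
\end{array}
$$
These are the numbers in parts (b), (c) and (d) of \cite[Theorem 4]{GJLP}, except that part (d) has $A_7^{(4)}=0$ for $q=3$. That is a slip: each of the $\binom92=36$ pairs of points is the zero set of a $4$-dimensional subcode, and \cite[Corollary 5]{GJLP} also gives $36$.

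In Theorem~\ref{thm:betti}, the special behaviour of these fields is carried by $h_4,h_3,h_2$, which vanish for $q\ge7$. For example, $B_4=6500T+31000$ if $q=5$, and $B_4=840T+3120$ if $q=4$.

\subsection{The case $q=2$}
The functions $1,x,y,xy$ span $\F_2^E$, and so $C_2=\F_2^4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
The words vanishing on a set of $j$ points form a space of dimension $4-j$. Summing $(X-1)^{|S|}$ over all pairs $(S,D)$ with $S\subseteq Z(D)$ and $\dim D=r$, we get $W_r=\sum_j\binom4j\gb{4-j}{r}t^j$, where $t=X-1$. For $r=1,2,3,4$ this is $15+28t+18t^2+4t^3$, $35+28t+6t^2$, $15+4t$ and $1$, as claimed.
\end{proof}

Since $n(\tau)=|\tau|$ here, \eqref{eq:euler} gives $b_\sigma(T)=(1+T)^{|\sigma|-1}$. So apart from $\beta^{(\ell)}_{0,0}=1$, the nonzero Betti numbers are $\beta^{(\ell)}_{j-\ell,\,j}=\binom4j\binom{j-1}{\ell}$ for $0\le\ell<j\le4$.

\begin{remark}\label{rem:compare}
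Two other general routes to higher weight spectra are available. The one of \cite{JP}, followed in \cite{KP}, requires the number of subsets of each size and each rank in the generator matroid. The ones described by Anderssen and Johnsen \cite{AJ}, and illustrated there on $\PRM_3(2,2)$, work with the lattice of flats and its M\"obius function or equivalent data. For $C_q$, both routes have to deal with the sets of rank $5$, that is, with sets lying on a unique conic, and so does the proof in \cite{GJLP}. This is where small fields behave differently, since an irreducible conic with fewer than five affine points is not determined by them. In Section~\ref{sec:arcs} such sets never arise, because no subcode of dimension at least $2$ vanishes on them.
\end{remark}

\end{document}
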